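# Sharp smoothness thresholds for composite breathers and their interactions in the complex coupled short-pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons of the complex coupled short-pulse equation (ccSPE) are given in parametric form, and they are classical solutions only while they remain single-valued. For composite breathers, the condition under which this happens has been an open problem. We solve it by computing the maximal slope in terms of the eigenvalue and the ratio of the singular values of the norming constant. We then let a prescribed soliton interact with any number of fundamental solitons, fundamental breathers and composite breathers with prescribed eigenvalues, and we determine the exact range of its outgoing polarizations, or of its outgoing singular-value ratio. Our main result concerns the interaction at all times: an explicit angle decides whether all collisions of a prescribed composite breather stay smooth, and it gives the optimal bound on their slope. In particular, one fundamental soliton can turn a smooth composite breather into one that forms loops forever after. The proofs combine the dressing method with the geometry of a four-dimensional sphere and the polygon inequalities for singular values.

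## 1 Introduction

Integrable models of pulse propagation owe much of their usefulness to explicit multisoliton solutions. For the focusing nonlinear Schrödinger (NLS) equation and the Manakov system, these solutions are smooth for every choice of parameters. The situation is different for pulses lasting only a few optical cycles, which are modeled by the short-pulse equation [1] and by its complex and vector versions [2]. The focusing ccSPE,

$$\mathbf u_{xt}=\mathbf u+\tfrac12\big(\|\mathbf u\|^2\mathbf u_x\big)_x,\qquad \mathbf u=(u_1,u_2)^T\in\mathbb C^2, \tag{1.1}$$

is solved in terms of an auxiliary variable $\xi$, so that the profile at each time is a curve $\xi\mapsto(x,\mathbf u)$. When the tangent to this curve becomes vertical, $\mathbf u_x$ blows up, and the curve may then fold into a loop.

Let $\alpha$ be the argument of the discrete eigenvalue. The breather of the real equation is smooth exactly when $\alpha<\pi/8$ [3], and a condition on the eigenvalues of real multibreathers was conjectured in [4]. For the ccSPE, the inverse scattering transform was developed in [5] and the Darboux transformation in [6]. A norming constant of rank one gives a fundamental soliton or a fundamental breather, which is smooth exactly when $\alpha<\pi/4$. A norming constant of rank two gives a composite breather, for which $\alpha<\pi/4$ is not sufficient [5].

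Caudrelier, Gkogkou and Prinari [7] obtained the Yang–Baxter maps for two-soliton interactions of all types. They found that fundamental solitons and fundamental breathers can be converted into each other, and they recorded the smoothness condition for composite breathers as unknown. Liu and Wang [8] later proved soliton resolution when all norming constants have full rank. These results describe large times in the variable $\xi$. They do not decide whether a composite breather, or a collision involving one, is a function of $x$.

The goal of this work is to answer that question and to find the exact range of the maps of [7] for any number of solitons. The relevant parameter of a composite breather is its *shape* $d=\log(s_1/s_2)$, where $s_1\ge s_2$ are the singular values of its norming constant. We first show that the largest angle between the profile and the $x$-axis is an elementary function $M(\alpha,d)$ (Theorem 3.1). We then determine all the shapes and polarizations with which a soliton can emerge from a collision (Theorem 4.3). Our main result (Theorem 5.2) concerns a prescribed incoming composite breather and $N$ further solitons with arguments $\alpha_j$ and ranks $r_j$. All their collisions are smooth, with a common bound on the slope, if and only if

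$$M(\alpha_0,d_*)+2\sum_{j=1}^N r_j\alpha_j<\frac\pi2 ,$$

where $d_*$ is an explicit function of the incoming shape and the eigenvalues.

Several ingredients are known. The dressing method is that of [9, 10], and the passage from refactorization to long-time asymptotics follows [7, 11]. The breather of the related vector sine-Gordon equation, and its reduction to a plane, were obtained in [12]; our formula (3.2) is the counterpart of the one given there. Adding one contribution per eigenvalue is the idea behind maximal-amplitude formulas for NLS [13, 14]. The view of a collision as a linear fractional map of the polarization comes from [15]. To our knowledge, the three theorems above are new.

The paper is organized as follows. Sec. 2 reviews the dressing method. Sec. 3 treats a single composite breather. Sec. 4 derives the long-time asymptotics and the range of the maps on soliton data. Sec. 5 proves the main theorem, and Sec. 6 discusses its consequences. Appendices A and B contain the details of the dressing construction and the derivation of (3.2).

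## 2 Overview of the dressing method and soliton solutions

Let $\Sigma=\operatorname{diag}(I_2,-I_2)$. Put $\Lambda=i\sigma_2$ on $\mathbb C^2$ and $\Lambda=\operatorname{diag}(i\sigma_2,i\sigma_2)$ on $\mathbb C^4$. For vectors and matrices we write $\tilde f=\Lambda f^*$ and $\tilde X=\Lambda X^*\Lambda^{-1}$. If $X=X^\dagger=\tilde X$, then $X\Lambda$ is antisymmetric, and

$$f^\dagger X\tilde f=0,\qquad \tilde f^\dagger X\tilde f=f^\dagger Xf . \tag{2.1}$$

In particular $\tilde f\perp f$. The $2\times2$ matrices with $\tilde q=q$ are the quaternions, which we identify with vectors $\mathbf u\in\mathbb C^2$ by

$$q=\begin{pmatrix}u_1&u_2\\-u_2^*&u_1^*\end{pmatrix},\qquad qq^\dagger=\|\mathbf u\|^2I_2 .$$

### 2.1 Dressing matrices

Throughout, $k_j=|k_j|e^{i\alpha_j}$ with $0<\alpha_j<\pi/2$, and $\nu_j=\operatorname{Im}k_j$. We omit purely imaginary eigenvalues, whose solitons are always loops. Set

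$$b_p(k)=\frac{1-k/p}{1-k/p^*},\qquad b_j=b_{k_j},\qquad \hat b_j=b_{-k_j^*},$$

so that $b_j(\infty)=e^{-2i\alpha_j}$ and $\hat b_j(\infty)=e^{2i\alpha_j}$.

**Lemma 2.1.** *Let $k_j$ be finitely many distinct eigenvalues, and let $V_j\subset\mathbb C^n$ ($n=2$ or $4$) be subspaces of dimensions $r_j$. There is a unique rational $n\times n$ matrix $G(k)$ such that:*

1. *$G$ is holomorphic for $\operatorname{Im}k\ge0$ and at $\infty$, is unitary for real $k$, and $G(0)=I$;*
2. *$\det G=\prod_j(b_j\hat b_j)^{r_j}$;*
3. *$G(k_j)V_j=0$ and $G(-k_j^*)\tilde V_j=0$ for all $j$.*

*It depends real-analytically on the $V_j$ and satisfies $G(k)=\widetilde{G(-k^*)}$. If $G_J$ is the matrix for a subset $J$ of the data, then $G=G'G_J$, where $G'$ has the data $(k_j,G_J(k_j)V_j)$, $j\notin J$.*

The proof is in Appendix A. We write $T_{k_j,V}$ for the matrix of a single eigenvalue. If $V$ is a line with orthogonal projector $\Pi$, then $\Pi\tilde\Pi=0$ and

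$$T_{k_j,V}=I+(b_j-1)\Pi+(\hat b_j-1)\tilde\Pi . \tag{2.2}$$

If $V$ is a plane, choose a line $V'\subset V$. The kernel of $T_{k_j,V'}(k_j)$ is $V'$, so $V''=T_{k_j,V'}(k_j)V$ is a line. By uniqueness,

$$T_{k_j,V}=T_{k_j,V''}\,T_{k_j,V'} . \tag{2.3}$$

**Remark 2.2.** In the arXiv version of [7], the rank-two matrix is the product of two elementary factors with projectors $\Pi$ and $\tilde\Pi$. That product has the required symmetry only if the projectors commute, which fails for a generic plane (see Appendix B). We therefore do not use the composite breather formula of [7]. The projectors do commute at spatial infinity, so the collision maps are not affected.

### 2.2 Soliton solutions and the slope angle

A soliton is specified by $k_j$ and a subspace $W_j\subset\mathbb C^2\oplus\mathbb C^2$ of one of two *admissible* types.

- **Rank $r_j=1$.** Here $W_j=\mathbb C(\boldsymbol\delta_j,\boldsymbol\gamma_j)$ with $\boldsymbol\delta_j,\boldsymbol\gamma_j\neq0$. This is a fundamental soliton if one component of $\boldsymbol\delta_j$ vanishes, and a fundamental breather otherwise.
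- **Rank $r_j=2$.** Here $W_j=\{(\boldsymbol\delta,C_j\boldsymbol\delta):\boldsymbol\delta\in\mathbb C^2\}$ with $\det C_j\ne0$. This is a composite breather.

Let $\theta(k)=k\xi-t/4k$, and let $G(\xi,t,k)$ be the dressing matrix with $V_j=e^{-i\theta(k_j)\Sigma}W_j$. Write $G=I-ikK+O(k^2)$. By Lemma 2.1, $K=K^\dagger=\tilde K$. We may therefore define $x$, $\mathbf u$ and $S$ by

$$K=\begin{pmatrix}(x-\xi)I_2&q\\ q^\dagger&\ast\end{pmatrix},\qquad S=G(\infty)\,\Sigma\,G(\infty)^{-1}. \tag{2.4}$$

The matrix $S$ lies on the unit four-sphere

$$\mathbb S=\left\{\begin{pmatrix}\rho I_2&w\\ w^\dagger&-\rho I_2\end{pmatrix}:\ \rho\in\mathbb R,\ \tilde w=w,\ \rho^2I_2+ww^\dagger=I_2\right\},$$

whose metric comes from the squared norm $\frac14\operatorname{tr}X^2$. Unitary matrices $g=\tilde g$ act on $\mathbb S$ isometrically by conjugation.

**Proposition 2.3.** *The entries of $S$ are $\rho=x_\xi$ and $w=q_\xi$. Moreover $x_t=-\frac12\|\mathbf u\|^2$ and $\mathbf u_{\xi t}=\rho\mathbf u$. Wherever $\rho\neq0$, the function $\mathbf u(x,t)$ solves (1.1).*

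This is also proved in Appendix A. We call $\Theta=\operatorname{dist}(S,\Sigma)=\arccos\rho$ the *slope angle*. Since Grassmannians are compact, $x-\xi$ and $\mathbf u$ are bounded. If $\Theta<\pi/2$ for all $\xi$, then $\xi\mapsto x$ is a diffeomorphism of $\mathbb R$, the profile is smooth, and

$$\|\mathbf u_x\|=\tan\Theta .$$

The slope is infinite where $\Theta=\pi/2$. If $\Theta>\pi/2$ somewhere, then $x$ is not monotone and we say that the solution *folds*.

For a single composite breather, the matrix $G\operatorname{diag}\big((b_j\hat b_j)^{-1}I_2,I_2\big)$ satisfies the residue conditions of [5] with norming constant $-C_j/(b_j\hat b_j)'(k_j)$. Thus $C_j$ is the usual norming constant up to a scalar, and scalars do not affect the shape

$$d(C)=\log\frac{s_1}{s_2},\qquad \cosh d(C)=\frac{\operatorname{tr}C^\dagger C}{2|\det C|}.$$

## 3 Smoothness of composite breathers

**Theorem 3.1.** *Consider a composite breather with $\arg k_0=\alpha$ and shape $d$. The maximum of $\Theta$ over all $(\xi,t)$ is the angle $M=M(\alpha,d)\in(0,\pi]$ given by*

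$$\begin{cases}\ \sin\dfrac M2=\dfrac{\sin2\alpha}{\cosh(d/2)}&\text{if }\cosh\dfrac d2\le\sqrt2\cos\alpha,\\[3mm] \ \tan\dfrac M2=\tan\alpha\,\coth\dfrac d2&\text{otherwise.}\end{cases} \tag{3.1}$$

*It is attained periodically in time along a line parallel to the trajectory of the breather. As $d$ goes from $0$ to $\infty$, $M$ decreases strictly and continuously from $\min(4\alpha,\pi)$ to $2\alpha$.*

*Proof.* Write $\mathsf s=\sin\alpha$, $\mathsf c=\cos\alpha$ and $D=\cosh d$. Appendix B shows that

$$\sin^2\frac\Theta2=4\mathsf s^2\mathsf c^2F,\qquad F=\frac{1+yz+D(y+z)}{(\mathsf c^2y+\mathsf s^2z+D)^2}, \tag{3.2}$$

where

$$y=\cosh\big(4\operatorname{Im}\theta(k_0)-\log|\det C|\big),\qquad z=-\cos\big(4\operatorname{Re}\theta(k_0)+\arg\det C\big).$$

Since $k_0^2\notin\mathbb R$, the map $(\xi,t)\mapsto\theta(k_0)$ is a real-linear isomorphism onto $\mathbb C$. Hence $(y,z)$ covers $[1,\infty)\times[-1,1]$, and each value recurs periodically along a line $\operatorname{Im}\theta(k_0)=\text{const}$.

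In the variables $Y=y+D\ge D+1$ and $Z=z+D\in[D-1,D+1]$,

$$F=\frac{YZ-(D^2-1)}{(\mathsf c^2Y+\mathsf s^2Z)^2}.$$

If $Z=0$, then $F=0$. Otherwise we may dilate $(Y,Z)$ until $Z=D+1$, and this does not decrease $F$. So it suffices to take $z=1$. With $h=\cosh(d/2)$ and $\tau=(y+1)/2\ge1$, we then have

$$F=\frac{h^2\tau}{(\mathsf c^2\tau+h^2-\mathsf c^2)^2}.$$

This is largest at $\tau=\max\{1,(h^2-\mathsf c^2)/\mathsf c^2\}$. If $h^2\le2\mathsf c^2$, the maximum is $1/h^2$. Otherwise it is $h^2/[4\mathsf c^2(h^2-\mathsf c^2)]$, so that $\sin^2(M/2)=\mathsf s^2h^2/(h^2-\mathsf c^2)$. These are the two cases of (3.1), and the last assertion follows from that formula. $\square$

**Corollary 3.2.** *A composite breather is smooth for all times if $\alpha<\pi/8$, and it folds if $\alpha\ge\pi/4$. For $\pi/8\le\alpha<\pi/4$ it is smooth for all times if and only if $d>d_c(\alpha)$, that is,*

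$$\frac{\operatorname{tr}C^\dagger C}{2|\det C|}>\cosh d_c(\alpha):=\begin{cases}1-2\cos4\alpha,&\pi/8\le\alpha\le\pi/6,\\ 1/\cos2\alpha,&\pi/6\le\alpha<\pi/4.\end{cases} \tag{3.3}$$

*It folds periodically in time if $d<d_c(\alpha)$.*

*Proof.* We solve $M=\pi/2$. The first case of (3.1) gives $\cosh(d/2)=\sqrt2\sin2\alpha$, which lies in the range of that case exactly when $\pi/8\le\alpha\le\pi/6$. The second gives $\tanh(d/2)=\tan\alpha$, which applies for $\pi/6\le\alpha<\pi/4$. The monotonicity of $M$ completes the proof. $\square$

The two previously known thresholds appear as the end points: $\pi/8$ at $d=0$, and $\pi/4$ as $d\to\infty$.

## 4 Long-time asymptotics and range of the maps on soliton data

From now on we consider solitons $0,1,\dots,N$ with distinct velocities $\mathrm v_j=-1/4|k_j|^2$.

### 4.1 Asymptotic states

For a set $J$ of solitons, let $A_J$ be the $2\times2$ matrix of Lemma 2.1 whose subspaces are the projections of the $W_j$, $j\in J$, on the first copy of $\mathbb C^2$. Define $B_J$ in the same way with the second copy.

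Each of these matrices is a product with one factor for each $j\in J$. If $r_j=2$, the factor is the scalar $b_j\hat b_j$. If $r_j=1$, then by (2.2) it is

$$\hat b_j(k)\big[I_2+(\mu_j(k)-1)P_j\big],\qquad \mu_j(k)=\frac{b_j(k)}{\hat b_j(k)}=\frac{k_j^{*2}}{k_j^2}\,\frac{k^2-k_j^2}{k^2-k_j^{*2}} . \tag{4.1}$$

Here $P_j$ projects on the image of $\boldsymbol\delta_j$ (or $\boldsymbol\gamma_j$) under the preceding factors, which are invertible at $k_j$. Consequently, *the projectors $P_j$ can be prescribed independently by choosing the lines $\mathbb C\boldsymbol\delta_j$ (or $\mathbb C\boldsymbol\gamma_j$).*

Let $J_m^\pm=\{j:\pm(\mathrm v_m-\mathrm v_j)>0\}$ be the set of solitons to the left of soliton $m$ as $t\to\pm\infty$. Define

$$W_m^\pm=\operatorname{diag}\big(A_{J_m^\pm}(k_m),\,B_{J_m^\mp}(k_m)\big)\,W_m . \tag{4.2}$$

We denote by $\mathbf u_m^\pm,x_m^\pm,\Theta_m^\pm$ the one-soliton solution with data $(k_m,W_m^\pm)$.

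**Proposition 4.1.** *There is $\varepsilon>0$ such that $\mathbf u=\sum_m\mathbf u_m^\pm+O(e^{-\varepsilon|t|})$ as $t\to\pm\infty$, uniformly in $\xi$. In the zone where $\mathrm v_mt$ is the nearest to $\xi$ among the points $\mathrm v_jt$, we have, with the same error,*

$$\Theta\sim\Theta_m^\pm,\qquad x\sim x_m^\pm-\sum_{j\in J_m^\pm}\frac{2r_j\nu_j}{|k_j|^2}.$$

*Proof.* The subspace $V_j$ consists of the vectors $(\boldsymbol\delta,e^{2i\theta(k_j)}\boldsymbol\gamma)$ with $(\boldsymbol\delta,\boldsymbol\gamma)\in W_j$, and $|e^{2i\theta(k_j)}|=e^{-2\nu_j(\xi-\mathrm v_jt)}$. In the zone of soliton $m$, each $V_j$ with $j\neq m$ is therefore within $O(e^{-\varepsilon|t|})$ of a projection of $W_j$. This is the first projection if $j\in J_m^\pm$, and the second otherwise.

The matrices $K$ and $S$ are analytic, hence Lipschitz, on a compact product of Grassmannians. So we may replace these $V_j$ by their limits. Lemma 2.1 then gives

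$$G=T_{k_m,V}\operatorname{diag}(A_{J_m^\pm},B_{J_m^\mp}),\qquad V=e^{-i\theta(k_m)\Sigma}W_m^\pm .$$

The block-diagonal factor commutes with $\Sigma$, so it changes neither $S$ nor $q$. It adds a real multiple of $I_2$ to the upper block of $K$, whose value is read off from $\det A_{J_m^\pm}$. The same argument shows that $\mathbf u_j^\pm=O(e^{-\varepsilon|t|})$ in this zone for $j\neq m$. $\square$

For two solitons, (4.2) gives the maps of [7]. The same formula assigns states to the solitons in any left-to-right ordering. By Lemma 2.1, exchanging two neighbors acts on their states by the two-soliton map, which is the Yang–Baxter factorization of the collision.

### 4.2 Range of the outgoing states

Fix the eigenvalues, the ranks, and the incoming state $W_0^-$ of soliton $0$. Each admissible choice of $W_1,\dots,W_N$ determines $W_0$ through (4.2). We denote the resulting family of solutions by $\mathcal C$.

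Put $\mathcal L=J_0^-$, $\mathcal R=J_0^+$ and $\mathcal F=\{j\ge1:r_j=1\}$. For $j\in\mathcal F$, define $\ell_j>0$ and $\psi_j\in(0,\pi]$ by

$$\ell_j=-\log|\mu_j(k_0)|=\log\left|\frac{k_0^2-k_j^{*2}}{k_0^2-k_j^2}\right|,\qquad \sin\frac{\psi_j}2=\frac{|\mu_j(k_0)-1|}{1+|\mu_j(k_0)|}. \tag{4.3}$$

Let $\ell=\sum_{j\in\mathcal F}\ell_j$ and $\psi=\sum_{j\in\mathcal F}\psi_j$. Distances between lines in $\mathbb C^2$ are measured on the Poincaré sphere: unit vectors $f,f'$ are at distance $2\arccos|f^\dagger f'|$.

The first part of the next lemma is the classical polygon inequality in hyperbolic space.

**Lemma 4.2.** *Let $X_i=I_2+(\mu_i-1)P_i$, $i=1,\dots,n$, where the $\mu_i\neq0$ are fixed and the rank-one orthogonal projectors $P_i$ vary freely.*

(a) *Multiply a matrix of shape $d$ successively by the $X_i$, each on a prescribed side. Put $l_i=|\log|\mu_i||$ and $l=\sum l_i$. The shape of the result fills exactly the interval*
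$$\big[\max\{0,\ d-l,\ 2\max_il_i-d-l\},\ \ d+l\big].$$

(b) *The images of a fixed line under $X_n\cdots X_1$ fill exactly the closed cap centered at that line with radius $\sum_i2\arcsin\big(|\mu_i-1|/(1+|\mu_i|)\big)$.*

*Proof.* (a) We have $d(X)=\log(\|X\|^2/|\det X|)$. Hence $d(XX')\le d(X)+d(X')$, and also $d(X^{-1})=d(X)$ and $d(X_i)=l_i$. One factor therefore produces a shape in $[\,|d-l_i|,\,d+l_i]$. Both end points occur when $P_i$ projects on a singular direction, and the values in between occur by continuity.

If the shapes before this factor fill an interval $\mathcal I$, those after it fill $[\operatorname{dist}(l_i,\mathcal I),\ \max\mathcal I+l_i]$. Induction on $n$ gives the formula.

(b) Let $f$ be a unit vector and $a=\|P_if\|^2$. The distance $\chi$ between the lines of $f$ and $X_if$ satisfies

$$\sin^2\frac\chi2=\frac{|\mu_i-1|^2a(1-a)}{1-a+|\mu_i|^2a}.$$

The minimum of $1/a+|\mu_i|^2/(1-a)$ is $(1+|\mu_i|)^2$. So $\sin(\chi/2)$ takes exactly the values between $0$ and $|\mu_i-1|/(1+|\mu_i|)$. Conjugating $P_i$ by unitary matrices that fix $f$ gives every direction of displacement. The radii add under composition. $\square$

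**Theorem 4.3.** (a) *If soliton $0$ is a composite breather with incoming shape $d^-$, its outgoing shapes over $\mathcal C$ fill exactly the interval*
$$\big[\max\{0,d^--2\ell\},\ \ d^-+2\ell\big].$$

(b) *If soliton $0$ has rank one, its outgoing pairs $(\mathbb C\boldsymbol\delta^+,\mathbb C\boldsymbol\gamma^+)$ fill exactly the product of the closed caps of radius $\psi$ centered at $\mathbb C\boldsymbol\delta^-$ and $\mathbb C\boldsymbol\gamma^-$.*

*Proof.* Evaluate all matrices at $k_0$. In the two cases, (4.2) gives

$$C^+=B_{\mathcal L}B_{\mathcal R}^{-1}\,C^-A_{\mathcal L}A_{\mathcal R}^{-1},\qquad\quad \boldsymbol\delta^+=A_{\mathcal R}A_{\mathcal L}^{-1}\boldsymbol\delta^-,\quad \boldsymbol\gamma^+=B_{\mathcal L}B_{\mathcal R}^{-1}\boldsymbol\gamma^- .$$

Up to scalars, each $j\in\mathcal F$ contributes one factor $I_2+(\mu_j(k_0)^{\pm1}-1)P$ to the $A$-product and one to the $B$-product. All these projectors are free and independent. The quantities in Lemma 4.2 are unchanged under $\mu\mapsto1/\mu$, so the lemma applies. In case (a) every $\ell_j$ occurs twice, so the third entry of the maximum in Lemma 4.2(a) is nonpositive. $\square$

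## 5 Smoothness during soliton interactions

Asymptotic states say nothing about the slope while the solitons overlap. To control it, we follow the point $S$ on the sphere as the dressing factors are applied one at a time.

**Lemma 5.1.** *If $\dim V=r\in\{1,2\}$, conjugation by $T_{k_j,V}(\infty)$ moves each point of $\mathbb S$ by a distance at most $2r\alpha_j$.*

*Proof.* By (2.3) it suffices to treat $V=\mathbb Cf$ with $\|f\|=1$. By (2.2), $T_{k_j,V}(\infty)=e^{-2i\alpha_jH}$ with $H=\Pi-\tilde\Pi$. Since $\tilde H=-H$, the path $S(\tau)=e^{-i\tau H}Se^{i\tau H}$ stays in $\mathbb S$. Using $S^2=I$, $\operatorname{tr}H^2=2$ and (2.1), its squared speed is

$$-\tfrac14\operatorname{tr}[H,S]^2=1-\tfrac12\operatorname{tr}(HSHS)=1-(f^\dagger Sf)^2\le1 .$$

The path with $0\le\tau\le2\alpha_j$ thus has length at most $2\alpha_j$. $\square$

Now let soliton $0$ be a composite breather with prescribed incoming matrix $C^-$ of shape $d^-$. We assume $\alpha_j<\pi/4$ for $j\ge1$, as is necessary for soliton $j$ itself to be smooth. Define

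$$d_*=\max\Big\{0,\ d^--\ell,\ 2\max_{j\in\mathcal F}\ell_j-d^--\ell\Big\},\qquad \Omega=M(\alpha_0,d_*)+2\sum_{j=1}^Nr_j\alpha_j, \tag{5.1}$$

with $d_*=d^-$ if $\mathcal F$ is empty.

**Theorem 5.2.**

1. *Every solution in $\mathcal C$ satisfies $\Theta\le\Omega$ for all $(\xi,t)$.*
2. *If $\Omega\le\pi/2$, the supremum of $\Theta$ over $\mathcal C$ and all $(\xi,t)$ equals $\Omega$.*
3. *If $\Omega>\pi/2$, a nonempty open set of solutions in $\mathcal C$ fold.*

*Thus $\mathcal C$ consists of global smooth solutions of (1.1) with a common bound on the slope if and only if $\Omega<\pi/2$. In that case*
$$\sup_{\mathcal C}\ \sup_{x,t}\|\mathbf u_x\|=\tan\Omega .$$

*Proof.* By Lemma 2.1, we can apply the composite breather first:

$$G=T_N\cdots T_1T_0,\qquad T_j=T_{k_j,U_j},\qquad U_j=(T_{j-1}\cdots T_0)(k_j)\,e^{-i\theta(k_j)\Sigma}\,W_j . \tag{5.2}$$

Here $T_0$ is the dressing matrix of a single composite breather. By (4.2), its matrix is

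$$C=B_{\mathcal R}(k_0)^{-1}\,C^-A_{\mathcal L}(k_0). \tag{5.3}$$

Put $S_0=T_0(\infty)\Sigma T_0(\infty)^{-1}$ and $S_j=T_j(\infty)S_{j-1}T_j(\infty)^{-1}$, so that $S=S_N$.

**Upper bound.** Theorem 3.1, Lemma 5.1 and the triangle inequality give

$$\Theta\le M\big(\alpha_0,d(C)\big)+2\sum_{j=1}^Nr_j\alpha_j . \tag{5.4}$$

Each $j\in\mathcal F$ contributes exactly one nonscalar factor to (5.3). Hence $d(C)\ge d_*$ by Lemma 4.2(a). Since $M$ is decreasing in $d$, statement 1 follows.

For sharpness, we must make $d(C)$ minimal and align all the displacements on $\mathbb S$ with the same choice of data. This is possible because the first requirement constrains only one of the two polarizations of each soliton.

**Choice of the shape.** By Lemma 4.2(a), we can choose lines $\mathbb C\boldsymbol\delta_j$ for $j\in\mathcal F\cap\mathcal L$, and $\mathbb C\boldsymbol\gamma_j$ for $j\in\mathcal F\cap\mathcal R$, so that (5.3) has shape $d_*$. Fix this $C$, and hence $W_0$. Define the three-dimensional subspaces

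$$E_j=\mathbb C\boldsymbol\delta_j\oplus\mathbb C^2\quad(j\in\mathcal F\cap\mathcal L),\qquad E_j=\mathbb C^2\oplus\mathbb C\boldsymbol\gamma_j\quad(j\in\mathcal F\cap\mathcal R).$$

Any admissible $W_1,\dots,W_N$ with $W_j\subset E_j$ for $j\in\mathcal F$ give the same $A_{\mathcal L}$ and $B_{\mathcal R}$. Together with $W_0$, they therefore define a member of $\mathcal C$.

Fix also a point $(\xi,t)$ at which $\operatorname{dist}(S_0,\Sigma)$ equals $M_0=M(\alpha_0,d_*)$.

**Two moves on a great circle.** Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$, the first factor being the block index. Conjugation by $\operatorname{diag}(I_2,g)$ with $g\in SU(2)$ preserves $\Sigma$ and the tilde operation. In a suitable such basis, $S_0=S(M_0)$, where

$$S(\phi)=(\cos\phi\,\sigma_3+\sin\phi\,\sigma_1)\otimes I_2 .$$

Let $e_+$ be a unit eigenvector of $\sigma_2$ with eigenvalue $1$, and let $\mathcal A=e_+\otimes\mathbb C^2$. Let $\mathcal N_\phi$ be the eigenspace of $S(\phi)$ with eigenvalue $1$. Both are planes. We claim that $T_j(\infty)$ acts as follows:

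$$U_j\subset\mathcal A:\quad S(\phi)\mapsto S(\phi+2r_j\alpha_j);\qquad\qquad U_j\subset\mathcal N_\phi:\quad S(\phi)\mapsto S(\phi). \tag{5.5}$$

Suppose first that $U_j=\mathbb C(e_+\otimes f)$, and let $P$ project on $f$. Then

$$\Pi=\tfrac12(I_2+\sigma_2)\otimes P,\qquad \tilde\Pi=\tfrac12(I_2-\sigma_2)\otimes(I_2-P).$$

So $2(\Pi-\tilde\Pi)=\sigma_2\otimes I_2+I_2\otimes(2P-I_2)$, and

$$T_j(\infty)=e^{-i\alpha_j\sigma_2}\otimes e^{-i\alpha_j(2P-I_2)} .$$

This advances $\phi$ by $2\alpha_j$. If $U_j=\mathcal A$, then $\tilde U_j=\mathcal A^\perp$ and $T_j(\infty)=e^{-2i\alpha_j\sigma_2}\otimes I_2$, which advances $\phi$ by $4\alpha_j$.

The plane $\mathcal N_\phi$ is invariant under the tilde. If $U_j$ is a line in it, then $\Pi$ and $\tilde\Pi$ commute with $S(\phi)$. If $U_j=\mathcal N_\phi$, then $T_j=I+(b_j\hat b_j-1)\Pi$ and $T_j(\infty)=I$. This proves (5.5).

**Both moves are always available.** Suppose that $W_0,\dots,W_{j-1}$ have been chosen and $S_{j-1}=S(\phi)$. The matrix relating $W_j$ to $U_j$ in (5.2) is invertible and is already determined. If $r_j=2$, then $U_j$ can be any plane. If $r_j=1$, the constraint $W_j\subset E_j$ allows $U_j$ to be any line in a certain three-dimensional subspace of $\mathbb C^4$. Such a subspace meets both $\mathcal A$ and $\mathcal N_\phi$ nontrivially. So either move in (5.5) can be made.

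If $\Omega\le\pi/2$, we advance at every step and obtain $\Theta=\Omega$. If $\Omega>\pi/2$, we advance until $\phi$ exceeds $\pi/2$ and then stay. Since $M_0\le\pi$ and each step is smaller than $\pi$, the final value of $\phi$ lies in $(\pi/2,3\pi/2)$. Thus $\rho=\cos\phi<0$.

**Admissibility.** The subspaces just constructed need not be admissible. However, admissible lines are dense among the lines in $E_j$, admissible planes are dense among all planes, and $S$ is continuous in the $W_j$. Hence members of $\mathcal C$ approximate the value of $\Theta$ obtained above. This proves statement 2 and produces a folding solution in statement 3. Finally, $\rho(\xi,t)<0$ is an open condition on $W_1,\dots,W_N$. $\square$

**Remark 5.3.** Inequality (5.4) also gives a sufficient condition for the global smoothness of an individual solution, in terms of its own matrix $C$.

## 6 Discussion of soliton interactions

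**Conversion between fundamental solitons and fundamental breathers.** Fundamental solitons correspond to the two poles of the sphere of lines $\mathbb C\boldsymbol\delta$. By Theorem 4.3(b), solitons with given eigenvalues can convert an incoming fundamental breather with $\boldsymbol\delta^-=(\delta_1,\delta_2)^T$ into a fundamental soliton if and only if

$$2\arctan\frac{\min(|\delta_1|,|\delta_2|)}{\max(|\delta_1|,|\delta_2|)}\le\psi .$$

The same inequality characterizes the fundamental breathers into which a fundamental soliton can be converted. This gives the exact extent of the phenomenon discovered in [7].

**Transient and permanent wave breaking.** A rank-one soliton changes the shape of a composite breather, and the shape decides smoothness. So smoothness of the asymptotic states is not preserved by scattering.

**Corollary 6.1.** *Let $\pi/8<\alpha_0<\pi/4$, $d^->d_c=d_c(\alpha_0)$, and $r_j\alpha_j<\pi/4$ for $j\ge1$. Then every solution in $\mathcal C$ is smooth for all sufficiently negative $t$, and the following hold.*

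1. *If $\Omega<\pi/2$, every solution in $\mathcal C$ is smooth for all $t$.*
2. *If $\Omega>\pi/2$ and $d^--2\ell>d_c$, some solutions in $\mathcal C$ develop an infinite slope in finite time. Every parametric solution in $\mathcal C$ is smooth again for all large $t$.*
3. *If $d^--2\ell<d_c$, some solutions in $\mathcal C$ develop an infinite slope in finite time and fold at arbitrarily large times.*

*Proof.* By Lemma 5.1, a single soliton $j\ge1$ has $\Theta\le2r_j\alpha_j<\pi/2$. By Proposition 4.1 and Corollary 3.2, the solution is therefore smooth near $t=\pm\infty$ if the asymptotic shape $d^\pm$ of soliton $0$ exceeds $d_c$. It folds along a sequence $t\to\pm\infty$ if $d^\pm<d_c$. Now apply Theorems 4.3(a) and 5.2.

It remains to identify the singularity. We have $\rho\to1$ as $|\xi|\to\infty$, locally uniformly in $t$, so $\inf_\xi\rho$ is continuous in $t$. For a solution that folds, this infimum has a first zero $t_b$. The solution is classical for $t<t_b$, and $\sup_x\|\mathbf u_x\|\to\infty$ as $t\uparrow t_b$. $\square$

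**An example.** Take $k_0=2+i$ and one fundamental soliton or fundamental breather with $k_1=7+i$. Then (3.3) and (4.3) give

$$\cosh d_c=\frac{39}{25},\qquad e^{d_c}=\frac{39+8\sqrt{14}}{25},\qquad e^{2\ell}=\frac{2349}{2125}.$$

The condition $\Omega<\pi/2$ reads $\tan(M/2)<\tan(\pi/4-\alpha_1)=3/4$. By (3.1), this is equivalent to $e^{d_*}>5$. In terms of the incoming ratio $R=s_1/s_2$, all three regimes occur:

| Incoming ratio | Collisions with the soliton $k_1$ |
|---|---|
| $R>5e^{\ell}\approx5.26$ | all are smooth for all times |
| $e^{d_c+2\ell}<R<5e^{\ell}$ | some fold, but all are eventually smooth |
| $e^{d_c}<R<e^{d_c+2\ell}\approx3.05$ | some leave a breather that keeps folding |

Since the eigenvalues are the same in all three rows, no condition on the eigenvalues alone can distinguish them.

**Scope.** Our results concern reflectionless solutions with simple poles and distinct velocities. Theorem 5.2 describes the worst case over the norming constants of solitons $1,\dots,N$. A particular collision may remain smooth when $\Omega>\pi/2$.

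## Appendix A. Proofs of Lemma 2.1 and Proposition 2.3

*Proof of Lemma 2.1.* List the points $k_j,-k_j^*$ with their subspaces $V_j,\tilde V_j$ in any order. For each pair $(p,V)$ in turn, multiply on the left by $I+(b_p-1)\Pi$, where $\Pi$ projects orthogonally on the image of $V$ under the preceding product evaluated at $p$. That product is invertible at $p$. This proves existence and analytic dependence.

Let $G$ satisfy conditions 1–3. Near such a point $p$, write

$$G=H\,\big(I+(b_p-1)\Pi_V\big), \tag{A.1}$$

with $\Pi_V$ the orthogonal projector on $V$. Then $H$ is holomorphic at $p$ by condition 3, and invertible there by condition 2. The quotient of two solutions is therefore holomorphic and invertible in the closed upper half-plane, including $\infty$. By unitarity and reflection it is holomorphic everywhere, so it equals its value $I$ at $k=0$.

The matrices $\widetilde{G(-k^*)}$ and $G'G_J$ also satisfy conditions 1–3, so both equal $G$. $\square$

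*Proof of Proposition 2.3.* Put $\Psi=Ge^{-i\theta\Sigma}$. At $k_j$ and $-k_j^*$ it annihilates the constant subspaces $W_j$ and $\tilde W_j$. It therefore has a factorization (A.1) whose right factor is independent of $\xi$ and $t$. Hence the rational functions $\Psi_\xi\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are regular at these points and, by unitarity, at their conjugates. Their behavior at $k=0$ and $k=\infty$ gives

$$G_\xi G^{-1}-ik\,G\Sigma G^{-1}=-ikS,\qquad G_tG^{-1}+\frac{i}{4k}G\Sigma G^{-1}=\frac{i}{4k}\Sigma+Q, \tag{A.2}$$

where

$$Q=\tfrac14[K,\Sigma]=\frac12\begin{pmatrix}0&-q\\ q^\dagger&0\end{pmatrix}.$$

Expand $G\Sigma G^{-1}=\Sigma-4ikQ+k^2R+O(k^3)$. The terms of order $k$ in (A.2) give $S=\Sigma+K_\xi$ and $K_t=R/4$. The first identity says that $\rho=x_\xi$ and $w=q_\xi$.

From $(G\Sigma G^{-1})^2=I$ we get $\Sigma R+R\Sigma=16Q^2=-4\|\mathbf u\|^2I$. The upper left block of $K_t=R/4$ then gives $x_t=-\frac12\|\mathbf u\|^2$.

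The compatibility of the two equations for $\Psi$ gives $S_t=[Q,S]$, whose upper right block is $q_{\xi t}=\rho q$. In the variables $(x,t)$, the derivatives $\partial_\xi$ and $\partial_t$ become $\rho\,\partial_x$ and $\partial_t-\frac12\|\mathbf u\|^2\partial_x$. Dividing $\mathbf u_{\xi t}=\rho\mathbf u$ by $\rho$ yields (1.1). $\square$

## Appendix B. Derivation of formula (3.2)

By the singular value decomposition, $C=g_2\operatorname{diag}(c_1,c_2)g_1^{-1}$ with $g_1,g_2\in SU(2)$, $|c_1/c_2|=e^d$ and $c_1c_2=\det C$. Conjugation by $\operatorname{diag}(g_1,g_2)$ does not change $\Theta$, so we may take $C$ diagonal.

The coordinates $(1,3)$ then decouple from the coordinates $(2,4)$. On the first pair, $G$ is a product $G^{(1)}$ of two elementary factors. Its null vectors at $k_0$ and $-k_0^*$ are $f_1=(1,y_1)^T$ and $f_2=(1,y_2)^T$, where

$$y_1=c_1e^{2i\theta(k_0)},\qquad y_2=\big(c_2e^{2i\theta(k_0)}\big)^* .$$

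The projectors on $f_1$ and $f_2$ commute only if $y_1=y_2$ or $y_1^*y_2=-1$, which justifies Remark 2.2. Since $G^{(1)}(\infty)$ is unitary, $\rho=1-2|G^{(1)}_{21}(\infty)|^2$, that is, $\sin(\Theta/2)=|G^{(1)}_{21}(\infty)|$.

In the variable $\lambda=|k_0|/k$, the two zeros are $\lambda_1=e^{-i\alpha}$ and $\lambda_2=-e^{i\alpha}$. The product has the standard partial fraction form (see e.g. [6])

$$G^{(1)}=I_2-\sum_{i,j=1}^2\frac{f_i\,(\Gamma^{-1})_{ij}\,f_j^\dagger}{\lambda-\lambda_j^*},\qquad \Gamma_{ij}=\frac{f_i^\dagger f_j}{\lambda_j-\lambda_i^*}.$$

Put $n_j=1+|y_j|^2$, $m=1+y_1^*y_2$ and $\Delta=n_1n_2-\mathsf s^2|m|^2$. Then

$$\Gamma=\frac12\begin{pmatrix}in_1/\mathsf s&-me^{-i\alpha}\\ m^*e^{i\alpha}&in_2/\mathsf s\end{pmatrix},\qquad \det\Gamma=-\frac{\Delta}{4\mathsf s^2}.$$

Setting $\lambda=0$ and using $y_1(n_2-m)+y_2(n_1-m^*)=0$, we find

$$G^{(1)}_{21}(\infty)=-\frac{2\mathsf s}{\Delta}\Big[y_1\big(in_2e^{-i\alpha}-\mathsf sm\big)-y_2\big(in_1e^{i\alpha}+\mathsf sm^*\big)\Big]=-\frac{2i\,\mathsf s\,\mathsf c}{\Delta}\,(y_1n_2-y_2n_1).$$

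The variables in (3.2) are $y=\cosh\log|y_1y_2|$, $D=\cosh\log|y_1/y_2|$ and $z=-\cos\arg(y_1^*y_2)$. In terms of them,

$$\Delta=2|y_1y_2|\,(\mathsf c^2y+\mathsf s^2z+D),\qquad |y_1n_2-y_2n_1|^2=4|y_1y_2|^2\big(1+yz+D(y+z)\big).$$

This proves (3.2).
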